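\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\large\bf An exact third-order phase transition\\[2pt]
in the BCS theory of thin films}\\[8pt]
Claude. Autonomous unpublished manuscript\\[18pt]
{\bf ABSTRACT}
\end{center}
\noindent
We prove that a reduced BCS Hamiltonian for a thin film, with an anisotropic
attraction concentrated at vanishing momentum transfer and an arbitrary smooth
repulsion, has a phase transition of exactly third order in the sense of
Ehrenfest. The result concerns the full quantum partition function in the
thermodynamic limit. The cubic law and its amplitude persist on an open set of
interactions, and we give a necessary and sufficient condition for the
transition to revert to second order. The shell solution of Cronstr\"om and
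Noga, whose exponent is $5/2$, is recovered as a special case. Its singularity
survives any smooth repulsion but no constant attraction.

\section{Introduction}

The thermodynamics of a superconductor in the BCS theory \cite{BCS} follows from
a reduced grand canonical Hamiltonian of the form
\begin{equation}
H=\sum_k \xi_k n_k-\sum_{k,k'}J_{kk'}\,b_k^\dagger b_{k'} .
\label{H}
\end{equation}
Here $b_k=a_{-k,-}a_{k,+}$ removes a pair of electrons,
$n_k=a^\dagger_{k,+}a_{k,+}+a^\dagger_{-k,-}a_{-k,-}$, and $\xi_k$ is the
electron energy measured from the chemical potential. The sums run over the $N$
pair states inside a cutoff. We put $\hbar=k_B=1$ and consider the couplings
\begin{equation}
J_{kk'}=\sqrt{U_kU_{k'}}\,M_{kk'}+\frac1V\,W_{kk'} ,
\label{J}
\end{equation}
where $V$ is the volume. The matrix $M$ averages over many neighbouring states,
so the first term is an attraction of strength $U_k$ which is local in momentum
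space. The second term is an ordinary pairing kernel of either sign. The
original BCS choice is $U=0$, $W=g>0$.

The superconducting transition is normally of second order. Proofs of this under
various assumptions on the kernel start from the gap equation \cite{Watanabe} or
from the BCS functional \cite{FrankLemm}. For ordinary kernels the passage from
(\ref{H}) to the mean field description is justified by the work of Bogoliubov
and its extensions \cite{Bog}. These results identify the exact potential with
the global minimum of the mean field potential. They do not validate other mean
field solutions.

Cronstr\"om and Noga \cite{CN} proposed that a different transition can occur in
thin films. They kept from the constant kernel the terms with $|k|=|k'|$,
discarded the remainder, and found a condensation energy proportional to
$(T_c-T)^{5/2}$. They called the transition third order because the specific
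heat is continuous. Its slope diverges, however, instead of making the finite
jump of Ehrenfest's classification, and the effect of the discarded terms was
not estimated.

Local gap equations have also appeared elsewhere. An anisotropic local term
together with an ordinary kernel defines the interlayer tunnelling model
\cite{ILT}. Yang and Sondhi \cite{YS} obtained the local equation, with a
momentum dependent critical temperature, from an attraction of long range. Islam
and Chubukov \cite{IC} found that near a nematic instability the gap opens at
isolated points of the Fermi line. Their specific heat rises as $(T_c-T)^{1/2}$,
which is again the exponent $5/2$. All these critical laws and temperatures come
from mean field calculations. Transitions of order $6,10,14,\dots$ have been
established rigorously by Kashima \cite{Kashima}, for a BCS model made
non-Hermitian by an imaginary magnetic field. We know of no proof of a
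third-order transition for a Hamiltonian of the form (\ref{H}), and of no
general criterion for its stability.

In this paper we supply both. Let $f(T)$ be the exact condensation part of the
grand canonical potential per unit volume. Under a non-degeneracy assumption
stated in Section 3 we prove the following.
\begin{itemize}
\item[(i)] If $W$ is repulsive, of any strength, then $f$ is given by an
explicit integral at all temperatures. For a film, $f=-t^3\Phi(t)$ just below
$T_c$, where $t=1-T/T_c$, the function $\Phi$ is smooth up to $t=0$, and
$\Phi(0)=A>0$.
\item[(ii)] Every kernel $W$ has a dimensionless strength $\Lambda$. If
$\Lambda<1$, then $T_c$, the exponent and the amplitude $A$ are exactly those
for $W=0$. This covers an open set of kernels. If $\Lambda>1$, the transition is
of second order.
\item[(iii)] For every $\Lambda$, including $\Lambda=1$, the transition is of
second order if and only if the linearised gap equation at $T_c$ has a non-zero
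solution in $L^4$.
\end{itemize}
Second order means here that $f/(T_c-T)^2$ has a finite non-zero limit. It
follows from (iii) that the local term in (\ref{J}) is necessary. In particular,
the constant kernel by itself does not have the transition proposed in
\cite{CN}.

\section{The exact mean field limit and the gap equation}

We begin by specifying the model. Each pair state has a label $x_k$ in a space
$X$, which is a finite union of compact smooth manifolds of dimension $D$,
possibly with boundary. For a film of fixed thickness $L_1$ the label is the
wave vector in the plane, $X$ has one piece for each subband, and $D=2$. For
bulk matter $D=3$. For a coupling within energy shells, as in \cite{CN}, the
label is the energy and $D=1$.

As $V\to\infty$ the measures $V^{-1}\sum_k\delta_{x_k}$ are assumed to converge
weakly to $d\nu=\rho(x)\,d^Dx$, with $\rho$ positive and bounded. Integrals,
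norms and scalar products refer to $\nu$. The numbers $\xi_k$ and $U_k\ge0$ are
values of smooth functions on $X$, and $W_{kk'}=W(x_k,x_{k'})$, where $W$ is a
Hermitian kernel of class $C^2$. It defines a compact operator, which we call
repulsive if $W\le0$. The matrix $M$ is symmetric, has non-negative entries, and
satisfies
\begin{equation}
\sum_{k'}M_{kk'}\le1,\quad \frac1N\sum_{k,k'}M_{kk'}\to1,\quad
\max M_{kk'}\to0,\quad \max_{M_{kk'}\ne0}{\rm dist}(x_k,x_{k'})\to0 .
\label{M}
\end{equation}
One may take $M_{kk'}=1/n$ within shrinking patches of $n\to\infty$ states. One
may also take a normalised forward scattering peak, which corresponds to an
attraction whose range diverges more slowly than the lateral size of the sample.
Below, $c$ and $C$ denote positive constants which may change from line to line.

\medskip\noindent{\em A single pair state.}
A pair state has a four-dimensional Hilbert space. Let $s_T(\xi,u)$ be the
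minimum of $\xi\langle n\rangle-TS$ over its density matrices with
$|\langle b\rangle|^2=u\le1/4$, minus the unconstrained minimum. Here $S$ is the
entropy. We compute $s_T$ by a Legendre transformation, as is done for the BCS
functional in \cite{LemmRoos}. For $\Delta\ge0$ the operator
$\xi n-\Delta(b+b^\dagger)$ has the eigenvalues $\xi,\xi,\xi\pm E$, and its
Gibbs state has
\begin{equation}
\langle b\rangle=\sqrt u=\frac{\Delta}{K_T(E)},\qquad
E=\sqrt{\xi^2+\Delta^2},\qquad K_T(E)=2E\coth\frac{E}{2T}.
\label{K}
\end{equation}
Since $K_T-EK_T'=E^2/(T\sinh^2(E/2T))>0$, we have
$du/d(\Delta^2)\ge(K_T-EK_T')/K_T^3>0$. Hence $u$ runs once through $[0,1/4)$.
By the Gibbs variational principle this state is the constrained minimiser, and
therefore
\begin{equation}
s_T=2\Delta\sqrt u-2T\ln\frac{\cosh(E/2T)}{\cosh(\xi/2T)} .
\label{s}
\end{equation}
This function is smooth for $u<1/4$. It is continuous up to $u=1/4$, because the
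constrained minimum is convex and lower semicontinuous in $\sqrt u$ and
Lipschitz in $\xi$. Differentiation gives
\begin{equation}
\frac{\partial s_T}{\partial u}=K_T(E),\qquad
\frac{\partial^2s_T}{\partial u^2}=\frac{K_T^3K_T'}{2(EK_T-\Delta^2K_T')}
\ge\frac{K_T^2K_T'}{2E}.
\end{equation}
The last expression is $T$ times a continuous positive function of $E/T$ which
tends to infinity with its argument. Consequently
\begin{equation}
s_T=K_T(\xi)\,u+R_T(\xi,u),\qquad R_T\ge cTu^2,\qquad R_T=qu^2+O(u^3).
\label{R}
\end{equation}
We shall need the two coefficients
\begin{equation}
q=\frac{K_T(\xi)^2K_T'(\xi)}{4\xi},\qquad
\kappa=\frac{\partial K_T(\xi)}{\partial T}
=\frac{(\xi/T)^2}{\sinh^2(\xi/2T)}\in(0,4].
\label{qk}
\end{equation}
At $\xi=0$ they are $q=8T/3$ and $\kappa=4$.

\medskip\noindent{\em Quantum fluctuations.}
The operators $n_k$ and $b_k$ are even, so they act on separate factors of the
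Fock space $({\mathbb C}^4)^{\otimes N}$. The sums $\sum_{k'}|J_{kk'}|$ are
uniformly bounded and $\bar J=\max|J_{kk'}|$ tends to zero. Thus
$\sum|J_{kk'}|^2\le CN\bar J$, and the diagonal terms $J_{kk}$ contribute only
$O(N\bar J)$ to any energy. Let $\Omega_s=-T\ln\Tr e^{-H/T}$, let $\Omega_n$ be
its value for $J=0$, and put
\begin{equation}
F_V(\alpha)=\sum_ks_T(\xi_k,|\alpha_k|^2)
-\sum_{k,k'}J_{kk'}\bar\alpha_k\alpha_{k'},\qquad |\alpha_k|\le\tfrac12 .
\end{equation}
Product trial states give $\Omega_s-\Omega_n\le\min F_V+CN\bar J$. For the
opposite inequality we use the conditioning method of Brand\~ao and Harrow
\cite{BH}, which was extended to free energies by Bergamaschi \cite{Berg}.

The positive operators $\Pi_z=(1+\bar zb+zb^\dagger)/4$, with
$z\in\{\pm1,\pm i\}$, satisfy $\sum_z\Pi_z=1$ and $\sum_zz\Pi_z=b$. Measuring
them on each factor of the Gibbs state $\Gamma$ of $H$ defines random variables
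$z_k$. Let $0<\lambda<1/2$ and $r=\lceil\lambda N\rceil$. For any ordering of
the states, the chain rule for the mutual information gives
\begin{equation}
\sum_{i=0}^{r-1}I(z_{k_N};z_{k_{i+1}}\,|\,z_{k_1},\dots,z_{k_i})\le\ln4 .
\end{equation}
Averaging over orderings, we find a set $Y$ with $|Y|\le\lambda N$ such that
\begin{equation}
\sum_{k,k'\notin Y,\ k\ne k'}I(z_k;z_{k'}\,|\,z_Y)\le\frac{N\ln4}{\lambda}.
\label{info}
\end{equation}
Let $\Gamma^\zeta$ be the state of the factors outside $Y$, conditioned on
$z_Y=\zeta$. Let $\sigma^\zeta$ be the product of its marginals, completed by
the maximally mixed state on $Y$. We write ${\mathbb E}$ for the average over
$\zeta$.

In the state $\Gamma^\zeta$ the quantity
$\langle b_k^\dagger b_{k'}\rangle-\langle b_k^\dagger\rangle\langle b_{k'}\rangle$
is the conditional covariance of $\bar z_k$ and $z_{k'}$. By Pinsker's
inequality its mean square modulus is at most $2I(z_k;z_{k'}|z_Y)$. The terms of
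$H$ which involve $Y$ have total norm at most $C|Y|$. The Schwarz inequality and
(\ref{info}) therefore give
\begin{equation}
|\Tr\Gamma H-{\mathbb E}\Tr\sigma^\zeta H|
\le CN\Bigl(\lambda+\sqrt{\bar J/\lambda}\Bigr).
\end{equation}
For the entropy we use subadditivity and the bound
$S({\mathbb E}\Gamma^\zeta)\le{\mathbb E}S(\Gamma^\zeta)+|Y|\ln4$ for a mixture
of $4^{|Y|}$ states. They yield
\begin{equation}
S(\Gamma)\le2|Y|\ln4+{\mathbb E}S(\Gamma^\zeta)
\le|Y|\ln4+{\mathbb E}S(\sigma^\zeta).
\end{equation}
Each $\sigma^\zeta$ is a product state. Choosing $\lambda=\bar J^{1/3}$ we
obtain
\begin{equation}
|\Omega_s-\Omega_n-\min F_V|\le CN\bar J^{1/3}=o(V).
\label{fluct}
\end{equation}

\medskip\noindent{\em The thermodynamic limit.}
For measurable functions $\alpha$ on $X$ with $|\alpha|\le1/2$ define
\begin{equation}
F_T(\alpha)=\int\phi_T(x,|\alpha|^2)\,d\nu-\ip{\alpha}{W\alpha},\qquad
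\phi_T(x,u)=s_T(\xi(x),u)-U(x)\,u .
\label{F}
\end{equation}
If $\alpha$ is continuous and $\alpha_k=\alpha(x_k)$, then (\ref{M}) implies
$F_V/V\to F_T(\alpha)$. Continuous functions are dense and $F_T$ is continuous
in $L^2$, so $\limsup V^{-1}\min F_V\le\inf F_T$.

Conversely, (\ref{M}) gives $\|M\|\le1$, so replacing $M$ by the unit matrix can
only lower $F_V$. Divide $X$ into finitely many small cells of positive measure
with null boundaries. Divide each cell into parts of equal measure, one for each
label in it, and let $\alpha(x)=\alpha_k$ on the part belonging to $k$. By
uniform continuity of $\phi_T$ and $W$, the lowered $F_V/V$ differs from
$F_T(\alpha)$ by an error which vanishes, uniformly in the $\alpha_k$, when
first $V\to\infty$ and then the cells shrink. With (\ref{fluct}) we arrive at
the exact formula
\begin{equation}
f(T)\equiv\lim_{V\to\infty}\frac{\Omega_s-\Omega_n}{V}=\inf_\alpha F_T(\alpha).
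\label{exact}
\end{equation}

The stationarity condition for (\ref{F}) is the gap equation
$\Delta=U\alpha+W\alpha$, with $\alpha=\Delta/K_T(E)$. Its linearisation is
$\cL_T\alpha=0$, and by (\ref{R})
\begin{equation}
F_T(\alpha)=\ip{\alpha}{\cL_T\alpha}+\int R_T(\xi,|\alpha|^2)\,d\nu,\qquad
\cL_T=K_T(\xi)-U-W .
\label{lin}
\end{equation}
The bounded operator $\cL_T$ increases with $T$ and is positive for large $T$.
Let $T_c=\inf\{T>0:\cL_T\ge0\}$. Then $f=0$ for $T\ge T_c$, while small bounded
trial functions give $f<0$ for $T<T_c$. This is the analogue of the linear
criterion of \cite{HHSS}.

\section{The solutions and their stability}

\noindent{\em The local solution.}
The function $\phi_T$ is strictly convex in $u$. It has a minimum at $u>0$
precisely when $K_T(\xi)<U$, that is, when $T<\tau(x)$, where
\begin{equation}
\tau=\frac{\xi}{2\,{\rm artanh}(2\xi/U)}\quad\hbox{for }2|\xi|<U,\qquad
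\tau=0\quad\hbox{otherwise}.
\label{tau}
\end{equation}
At the minimum $E$ equals the positive root $\eta$ of $K_T(\eta)=U$, and
$u=(\eta^2-\xi^2)/U^2$. This is the solution of \cite{CN,YS}, with $U$ allowed
to vary. Its potential is
\begin{equation}
f_0(T)=\int\min_u\phi_T\,d\nu=\int_{\tau>T}\left[\frac{\eta^2-\xi^2}{U}
-2T\ln\frac{\cosh(\eta/2T)}{\cosh(\xi/2T)}\right]d\nu .
\label{f0}
\end{equation}

The local solution fixes only $|\alpha|$. Multiply it, in each of finitely many
disjoint coordinate patches, by a plane wave whose wave number tends to
infinity. The resulting functions tend weakly to zero by the Riemann--Lebesgue
lemma. Since $W$ is compact, $\ip{\alpha}{W\alpha}\to0$. On the other hand
$F_T\ge f_0$ whenever $W\le0$. At every temperature we thus have
\begin{equation}
f\le f_0\quad\hbox{for all }W,\qquad f=f_0\quad\hbox{for }W\le0 .
\label{rep}
\end{equation}

We now state the non-degeneracy assumption, which is in force unless $U\equiv0$.
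{\em The maximum $T_*$ of $\tau$ is positive and is attained at finitely many
interior points $x_j$. The matrices $Q_j=-T_*^{-1}\,{\rm Hess}\,\tau(x_j)$ are
positive definite, and $\rho$ is smooth near each $x_j$.} In a film this
requires $U$ to vary along the Fermi line, as it generically does in a crystal.
Put
\begin{equation}
t=1-T/T_*,\qquad p=2+D/2 .
\end{equation}
Near $(x_j,T_*)$ the linear coefficient of $\phi_T$ is
$K_T(\xi)-K_\tau(\xi)$. This is $T-\tau$ times a smooth factor which equals
$\kappa$ at $T=\tau$. By (\ref{R}) and the implicit function theorem,
\begin{equation}
\min_u\phi_T=-(\tau-T)_+^2\,G(x,T),\qquad G(x_j,T_*)=\frac{\kappa_j^2}{4q_j},
\end{equation}
where $G$ is smooth and the index $j$ denotes values at $(x_j,T_*)$. The Morse
lemma provides coordinates $y$ in which $\tau=T_*(1-|y|^2)$, with Jacobian
$2^{D/2}(\det Q_j)^{-1/2}$ at $y=0$. Substituting $y=\sqrt t\,z$ we get, for
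small $t>0$,
\begin{equation}
f_0=-t^{p}\sum_j\int_{|z|<1}(1-|z|^2)^2\,G_j(\sqrt t\,z,t)\,d^Dz ,
\end{equation}
where $G_j$ is $T_*^2G\rho$ times the Jacobian. By the symmetry $z\to-z$ each
integral is a smooth even function of $\sqrt t$, and such a function is a smooth
function of $t$ \cite{Whitney}. The integral of $(1-|z|^2)^2$ over the unit ball
is $2\pi^{D/2}/\Gamma(3+D/2)$. Hence
\begin{equation}
f_0=-t^{p}\,\Phi(t),\qquad
\Phi(0)=A=\frac{(2\pi)^{D/2}\,T_*^2}{2\,\Gamma(3+D/2)}
\sum_j\frac{\rho_j\,\kappa_j^2}{q_j\sqrt{\det Q_j}} ,
\label{A}
\end{equation}
with $\Phi$ smooth up to $t=0$. For $D=2$, Eqs.~(\ref{rep}) and (\ref{A}) prove
statement (i).

\medskip\noindent{\em Kernels of arbitrary sign.}
The function $v=K_{T_*}(\xi)-U$ is comparable to $|x-x_j|^2$ near $x_j$ and is
positive elsewhere. We define $\Lambda$ as the smallest number in $[0,\infty]$
such that
\begin{equation}
\ip{\alpha}{W\alpha}\le\Lambda\int v|\alpha|^2d\nu
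\qquad\hbox{for all }\alpha\in L^2 .
\label{Lambda}
\end{equation}
We have $T_c\ge T_*$ by (\ref{rep}), and $\cL_{T_*}=v-W$. Thus $T_c=T_*$ if and
only if $\Lambda\le1$.

In the estimates leading to (\ref{stable}) we use units with $T_*=1$ and take
$0<t\le1/2$. From (\ref{R}) and $\kappa\le4$,
\begin{equation}
\phi_T\ge(v-4t)u+cu^2 .
\label{low}
\end{equation}
In (\ref{exact}) it suffices to consider $\alpha$ with $F_T(\alpha)\le0$.
Suppose that $\ip{\alpha}{W\alpha}\le(1-2\gamma)\int(v+t)|\alpha|^2$ for a fixed
$\gamma\in(0,1/2]$. Then
$\int[(2\gamma v-5t)|\alpha|^2+c|\alpha|^4]\le0$, and so
\begin{equation}
\gamma\int(v+t)|\alpha|^2\le\int\bigl[(6t-\gamma v)|\alpha|^2-c|\alpha|^4\bigr]
\le\frac1{4c}\int(6t-\gamma v)_+^2\le Ct^p .
\end{equation}
With the Schwarz inequality this gives
\begin{equation}
\|\alpha\|_2^2\le Ct^{p-1},\qquad\|\alpha\|_1^2\le C\chi(t)\,t^p,\qquad
\chi(t)=\int\frac{d\nu}{v+t}.
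\label{apriori}
\end{equation}
Note that $t\chi(t)\to0$ as $t\to0$, by dominated convergence.

A first consequence concerns weak kernels. If $w=\sup|W(x,x')|$, then
$|\ip{\alpha}{W\alpha}|\le w\|\alpha\|_1^2\le w\chi(t)\int(v+t)|\alpha|^2$.
Taking $\gamma=1/4$ we find
\begin{equation}
0\le f_0-f\le C\,w\chi(t)\,t^p\qquad\hbox{whenever }w\chi(t)\le\tfrac12 ,
\label{window}
\end{equation}
with $C$ independent of $W$.

Now let $\Lambda<1$, with no restriction on $w$. Then (\ref{apriori}) holds with
$2\gamma=1-\Lambda$. Applying (\ref{Lambda}) directly to $\alpha$ would give the
exponent $p$ but not the amplitude. We therefore first replace the part of
$\alpha$ near the points $x_j$ by a function which $W$ hardly distinguishes from
it, but which costs almost nothing on the right of (\ref{Lambda}).

Put $\Lambda'=(1+\Lambda)/2$ and $\delta=Z\sqrt t$. Fix $Z$ so large that, for
small $t$, we have $(1-\Lambda')v\ge4t$ outside the balls $|x-x_j|<\delta$.
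Write $\alpha=\alpha_{\rm in}+\alpha_{\rm out}$ for the parts inside and outside
these balls. For $y=(y_1,\dots,y_D)$ set $y_0=1$, and for $l=0,\dots,D$ and
$\ell>1$ define
\begin{equation}
e_l(y)=\frac{y_l}{I_l\,|y|^2}\,{\bf1}_{\{1/\ell<|y|<\ell\}},\qquad
I_l=\int_{1/\ell<|y|<\ell}\frac{y_l^2}{|y|^2}\,d^Dy .
\end{equation}
By parity $\int y_ie_l\,d^Dy=\delta_{il}$, and $\int|y|^2e_l^2\,d^Dy=1/I_l$.
In every dimension all the $I_l$ diverge as $\ell\to\infty$. Given
$\varepsilon>0$, we fix $\ell$ so that $1/I_l\le\varepsilon$ for all $l$. For
small $t$ the balls $|x-x_j|<\ell\delta$ are disjoint. In each of them put
$y=(x-x_j)/\delta$ and
\begin{equation}
\tilde\alpha(x)=\frac1{\rho(x)\,\delta^D}\sum_lm_{jl}\,e_l(y),\qquad
m_{jl}=\int_{|x-x_j|<\delta}y_l\,\alpha\,d\nu ,
\end{equation}
and let $\tilde\alpha=0$ elsewhere. Since
$|m_{jl}|^2\le C\delta^D\|\alpha\|_2^2$, Eq.~(\ref{apriori}) gives
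\begin{equation}
\int v|\tilde\alpha|^2\le C\varepsilon\,\delta^{2-D}\sum_{j,l}|m_{jl}|^2
\le C\varepsilon\,t^p ,
\label{cost}
\end{equation}
with $C$ independent of $\varepsilon$ and $\ell$.

The difference $\beta=\alpha_{\rm in}-\tilde\alpha$ has vanishing zeroth and
first moments in each of the larger balls, and
$\|\beta\|_1\le C_\ell\|\alpha\|_1$. Taylor's formula for the kernel then gives
$\|W\beta\|_\infty\le C_\ell\,t\,\|\alpha\|_1$. Hence replacing $\alpha$ by
$\alpha-\beta=\alpha_{\rm out}+\tilde\alpha$ changes $\ip{\alpha}{W\alpha}$ by
at most $C_\ell\,t\,\|\alpha\|_1^2$. We apply (\ref{Lambda}) to
$\alpha_{\rm out}+\tilde\alpha$ and use
$\Lambda|z+z'|^2\le\Lambda'|z|^2+C|z'|^2$. With (\ref{apriori}) and
(\ref{cost}) the result is
\begin{equation}
\ip{\alpha}{W\alpha}\le\Lambda'\int v|\alpha_{\rm out}|^2
+\bigl(C\varepsilon+C_\ell\,t\chi(t)\bigr)t^p .
\end{equation}
Outside the balls of radius $\delta$, Eq.~(\ref{low}) gives
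$\phi_T-\Lambda'vu\ge0\ge\min_u\phi_T$. Inside them we simply use
$\phi_T\ge\min_u\phi_T$. Therefore
$F_T(\alpha)\ge f_0-(C\varepsilon+C_\ell\,t\chi(t))\,t^p$. Let first $t\to0$ and
then $\varepsilon\to0$. Together with (\ref{rep}) and (\ref{A}) this proves
\begin{equation}
T_c=T_*,\qquad f=-A\,t^{2+D/2}\,(1+o(1))\qquad\hbox{for every $W$ with }
\Lambda<1 .
\label{stable}
\end{equation}

\medskip\noindent{\em Which kernels have $\Lambda<1$.}
Partition $X$ into neighbourhoods $X_j$ of the points $x_j$. Put
$m_j=\int_{X_j}\alpha\,d\nu$ and $h^2=\int v|\alpha|^2$. On $X_i\times X_j$,
write $W(x,x')-W(x_i,x_j)$ as the sum of a difference in $x$, a difference in
$x'$, and a mixed second difference. These are bounded by $C\|W\|_{C^2}$ times
$\sqrt{v(x)}$, $\sqrt{v(x')}$ and $\sqrt{v(x)v(x')}$, respectively. Hence
\begin{equation}
\Bigl|\ip{\alpha}{W\alpha}-\sum_{i,j}W(x_i,x_j)\,\bar m_im_j\Bigr|
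\le C\|W\|_{C^2}\,(|m|h+h^2).
\label{matrix}
\end{equation}

Suppose that the finite matrix $W(x_i,x_j)$ is negative definite. Then
(\ref{matrix}) gives $\ip{\alpha}{W\alpha}\le-c|m|^2+Ch^2$, so $\Lambda$ is
finite, and every sufficiently small positive multiple of $W$ has $\Lambda<1$.
Moreover $|m|^2\le C(h^2+P)$, where $P=\Lambda h^2-\ip{\alpha}{W\alpha}\ge0$.
For any other kernel $W_1$, Eq.~(\ref{matrix}) now gives
$\ip{\alpha}{W_1\alpha}\le C\|W_1\|_{C^2}(h^2+P)$. It follows that
\begin{equation}
\Lambda(W+W_1)\le\Lambda(W)+C\|W_1\|_{C^2}
\qquad\hbox{if }C\|W_1\|_{C^2}\le1 .
\label{open}
\end{equation}
Thus (\ref{stable}) holds on an open set of kernels. For a single band this set
contains the screened Coulomb kernel $-g_C/(|k-k'|^2+k_s^2)$ for all
$g_C,k_s>0$, since its Fourier transform is strictly negative.

Suppose instead that the matrix has a positive eigenvalue, with eigenvector $m$,
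and that $D\le2$. On $X_j$ take $\alpha$ proportional to $1/(v+\epsilon)$, with
integral $m_j$. Then $h^2\le\sum_j|m_j|^2/\int_{X_j}(v+\epsilon)^{-1}$, which
tends to zero with $\epsilon$. By (\ref{matrix}), $\Lambda=\infty$. The
mechanism is the one that gives weakly coupled Schr\"odinger operators a bound
state in one and two dimensions \cite{Simon}. For $D=3$ one has instead
$\Lambda\le w\chi(0)<\infty$.

\medskip\noindent{\em The criterion for second order.}
Finally let $W$ be arbitrary. We also admit $U\equiv0$, provided that $T_c>0$.
Put $\bar t=1-T/T_c$, $\cL=\cL_{T_c}\ge0$ and $v_c=K_{T_c}(\xi)-U$. The function
$v_c$ is positive almost everywhere. With $\alpha=\bar t^{1/2}\psi$,
Eq.~(\ref{lin}) becomes
\begin{equation}
\frac{F_T}{\bar t^{\,2}}=\frac{\ip{\psi}{\cL\psi}}{\bar t}
-\int\frac{K_{T_c}-K_T}{\bar t}\,|\psi|^2
+\int\frac{R_T(\xi,\bar t|\psi|^2)}{\bar t^{\,2}} .
\label{scaled}
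\end{equation}
The quotient in the second term tends uniformly to $T_c\kappa$. Here and in
(\ref{B}), $\kappa$ and $q$ are taken at $T_c$.

For an upper bound take $\psi\in L^4$ with $\cL\psi=0$, and set it to zero where
$\bar t|\psi|^2>1/16$. Since $\cL\psi=0$, the first term of (\ref{scaled}) may
be evaluated on the removed part. It is at most $16\|\cL\|$ times the integral
of $|\psi|^4$ over the removed set, and so tends to zero. The other two terms
converge by (\ref{R}) and dominated convergence.

For a lower bound take a sequence $\bar t\to0$ and functions $\psi_{\bar t}$
with $F_T\le\min(0,f+\bar t^{\,3})$. From (\ref{scaled}) and (\ref{R}) they are
bounded in $L^4$ and $\ip{\psi_{\bar t}}{\cL\psi_{\bar t}}=O(\bar t)$. Since
$\cL$ is bounded and non-negative, $\cL\psi_{\bar t}\to0$ in $L^2$. Along a
subsequence $\psi_{\bar t}$ tends weakly to some $\psi\in L^4$ with
$\cL\psi=0$. By compactness of $W$,
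\[
v_c\psi_{\bar t}=\cL\psi_{\bar t}+W\psi_{\bar t}\to W\psi=v_c\psi
\quad\hbox{in }L^2 .
\]
A further subsequence of the $\psi_{\bar t}$ therefore converges almost
everywhere, and the $L^4$ bound makes it converge in $L^2$. We drop the first
term of (\ref{scaled}) and apply Fatou's lemma to the last. The two bounds
agree, so that
\begin{equation}
\lim_{\bar t\downarrow0}\frac{f}{\bar t^{\,2}}=-B,\qquad
B=\sup_{\psi\in L^4,\ \cL\psi=0}\int\bigl(T_c\kappa|\psi|^2-q|\psi|^4\bigr)d\nu .
\label{B}
\end{equation}
The number $B$ is finite, and it is positive exactly when a non-zero $\psi$
exists. This is statement (iii). For an isolated eigenvalue, (\ref{B}) is the
familiar Ginzburg--Landau reduction, cf.~\cite{FrankLemm}. The argument above
needs no spectral gap.

If $\Lambda>1$, or if $U\equiv0$, then $v_c$ is bounded away from zero. By
Weyl's theorem the essential spectrum of $\cL$ is then strictly positive, while
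the bottom of the spectrum is zero by the definition of $T_c$. So zero is an
eigenvalue. Its eigenfunction $\psi=W\psi/v_c$ is bounded, and $B>0$. This
completes the proof of statement (ii).

\section{Thermodynamical properties}

We first consider a film with repulsive $W$. By (\ref{rep}) and (\ref{A}) the
potential has two continuous derivatives at $T_c$. Its third derivative jumps by
the finite amount $6A/T_c^3$ per unit volume. The specific heat at fixed
chemical potential, and the thermodynamic critical field defined by
$H_c^2=-8\pi f$, behave as
\begin{equation}
\frac{C_s-C_n}{V}=\frac{6A}{T_c}\,t+O(t^2),\qquad
H_c=\sqrt{8\pi A}\;t^{3/2}\,(1+O(t)).
\label{heat}
\end{equation}
The transition is thus of {\em third order} in the strict sense of Ehrenfest.
The exponent $p$ equals $5/2$ for energy shells and $7/2$ for bulk matter, so
the integer value is particular to the film.

For a general kernel with $\Lambda<1$ the entropy also keeps its leading form.
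To see this, note that $s_T-CuT^2$ is concave in $T$ near $T_c$ for a suitable
$C$. For $u\le1/16$ this follows from smoothness and $s_T(\xi,0)=0$. For larger
$u$ it holds because $s_T$ is a minimum of affine functions of $T$, minus a
smooth function independent of $u$. Put $t=yt_1$ with $1/2\le y\le2$. By
(\ref{apriori}) the infimum in (\ref{exact}) may be restricted to
$\|\alpha\|_2^2\le Ct_1^{p-1}$, so $t_1^{-p}f-Ct_1y^2$ is concave in $y$. By
(\ref{stable}) it tends to $-Ay^p$ as $t_1\to0$. The one-sided derivatives of
concave functions converge when the limit is differentiable, whence
\begin{equation}
\frac{S_s-S_n}{V}=-\frac{pA}{T_c}\,t^{p-1}\,(1+o(1)).
\label{entropy}
\end{equation}

As an example take one parabolic subband of mass $m_e$, with the cutoff
$|\xi|\le\omega_D$ below the Fermi energy. Then
$d\nu=N_0\,d\xi\,d\theta/2\pi$, where $N_0=m_e/2\pi L_1$ and $\theta$ is the
polar angle. Let $U=U_0+U_1\cos4\theta$ with $0<U_1<U_0$. Since
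$\tau=U/4-\xi^2/3U+O(\xi^4)$, there are four maxima, all on the Fermi line, with
$Q_j={\rm diag}(1/6T_*^2,\,4U_1/T_*)$. For every $W$ with $\Lambda<1$ we obtain
\begin{equation}
T_c=\frac{U_0+U_1}{4},\qquad A=N_0T_c^2\sqrt{\frac{6T_c}{U_1}} .
\label{example}
\end{equation}
Neither quantity contains $W$ or $\omega_D$, so the cutoff produces no isotope
effect. If $U$ is proportional to $1/L_1$, as in \cite{CN}, then so is $T_c$.
Such a scaling of $U$ is an input to the model and is not derived here.

We turn to a constant attraction $W=g>0$. The Schwarz inequality gives
$\Lambda=g\chi(0)$. In bulk matter the exponent $7/2$ therefore survives for
$g<1/\chi(0)$. For $D\le2$ any $g>0$ makes the transition second order. The
solution of $\cL\psi=0$ is then proportional to $1/v_c$, and (\ref{B}) gives
\begin{equation}
g\int\frac{d\nu}{v_c}=1,\qquad
B=\frac{T_c^2\bigl(\int\kappa\,v_c^{-2}\,d\nu\bigr)^2}{4\int q\,v_c^{-4}\,d\nu}.
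\label{const}
\end{equation}
In a film this change is confined to a very narrow range of temperature. There
$\chi(t)=O(\ln(1/t))$, so by (\ref{window}) the relative error of the
third-order law is $O(w\ln(1/t))$ for a weak kernel of either sign. The law can
fail appreciably only when $t$ is exponentially small in $1/w$.

The shell model is much more sensitive. Take $D=1$, constant $U$ and
$d\nu=N_0\,d\xi$. Then $T_*=U/4$ and $Q=1/6T_*^2$, and (\ref{A}) gives
\begin{equation}
f_0=-\frac{4\sqrt3}{5}\,N_0\,(2T_*)^2\,t^{5/2}\,(1+O(t)).
\end{equation}
This is the formula of \cite{CN}. By (\ref{stable}) its leading term is exact
whenever $\Lambda<1$. The terms discarded in \cite{CN}, however, form a constant
attraction. To find their effect put $T_c=T_*(1+\vartheta)$ and
$\xi=\sqrt{12\vartheta}\,T_*y$, and let $g\to0$ at fixed $U$. Then
$\vartheta\to0$, and $v_c/(4T_*\vartheta)$ tends to $1+y^2$ while staying above
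$c(1+y^2)$. The integrals of $(1+y^2)^{-n}$ for $n=1,2,4$ are $\pi$, $\pi/2$ and
$5\pi/16$. Dominated convergence in (\ref{const}) gives
\begin{equation}
\frac{T_c-T_*}{T_*}\sim\frac{3\pi^2}{4}\,(gN_0)^2,\qquad
B\sim\frac{18\pi^2}{5}\,gN_0^2\,T_c^2 .
\end{equation}
The corresponding step $2BV/T_c$ in the specific heat is $\frac{54}{5}gN_0$
times the Sommerfeld value $\frac{2\pi^2}{3}VN_0T_c$.

The Hamiltonian from which \cite{CN} starts has only the constant kernel. It is
the case $U\equiv0$ of (\ref{J}), so its transition is of second order at every
thickness. A non-zero $U=gN_1/V$ was obtained there by equating the number $N_1$
of wave vectors of a given length to the area of an ellipsoid. In a box with
edges $L_1,L_2,L_3$, however, two components of such a vector fix the third up
to sign. Hence $N_1\le2(1+|k|L_1/\pi)(1+|k|L_2/\pi)$, and $N_1/V\to0$ as
$L_2,L_3\to\infty$. The local attraction has to be present in the interaction
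itself.

\section{Summary}

A thin film with an anisotropic attraction which is local in momentum space has
a third-order transition, with $T_c$ and the amplitude given by (\ref{tau}) and
(\ref{A}). This holds with all quantum fluctuations of the Hamiltonian (\ref{H})
included, and in the presence of any smooth repulsion. The critical temperature
and the leading terms of the potential and the entropy are unchanged by any
additional kernel with $\Lambda<1$. For $\Lambda>1$, or without the local
attraction, the transition is of second order.

Some questions remain open. For kernels with $\Lambda<1$ which are not repulsive
we control the potential and its first derivative, but not the higher
derivatives. At $\Lambda=1$, Eq.~(\ref{B}) decides whether the transition is of
second order, but does not give the exponent when it is not. Finally, the
reduced Hamiltonian contains only pairs of zero total momentum. Our results
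concern its thermodynamics and do not establish phase coherence in a real film,
where pairs of non-zero momentum can be important \cite{YS}.

\end{document}
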